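\documentclass[pre,twocolumn,aps]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Proof of chaotic phase synchronization at weak coupling in time-delayed circuits with threshold nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove chaotic phase synchronization (CPS) for the equations of two nonidentical, unidirectionally coupled time-delay circuits with threshold nonlinearity. The result holds for every delay, provided the threshold element is steep and the gains lie a small distance $\mu$ above the onset of oscillations. We obtain the locking region explicitly. For equal delays we find the exact order of the critical coupling, which is $\mu^{3/2}$ in the comparator limit, and we bound the size of the localized sets. The locked response keeps a positive conditional Lyapunov exponent, and its amplitude can follow any symbolic sequence, whatever the drive does. CPS in these circuits therefore needs neither strong coupling nor generalized synchronization.
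\end{abstract}

\maketitle

Two chaotic oscillators are in chaotic phase synchronization (CPS) when their phase difference stays bounded while both amplitudes keep fluctuating irregularly~\cite{rpk}. For low-dimensional flows the effect is understood through the locking of unstable periodic orbits~\cite{upo} and through averaging on phase-coherent attractors~\cite{josic}. Solvable models have also been built by decoupling the phase from the amplitude~\cite{nakao}. These approaches assume the coherence of the attractor or build it into the model. Much less is established for time-delay systems, where even chaos is hard to prove. Known proofs use, for example, specially shaped feedback~\cite{adhw} or interval arithmetic near one parameter point of the Mackey--Glass equation~\cite{hlm}.

CPS in time-delay systems was identified numerically by Senthilkumar, Lakshmanan and Kurths~\cite{slk06,slk08}. Senthilkumar \emph{et al.}~\cite{source} then observed it in a pair of circuits with threshold nonlinearity~\cite{circuit}, using localized sets~\cite{sets}. There, locking required a coupling above about $0.5$, and simulations showed the positive Lyapunov exponents of the response turning negative at its onset. This was described as typical of time-delay systems, although the largest exponent had been an exception in simulations with another coupling~\cite{slk08}. We are not aware of a proof of CPS for these circuits, or of an analytical expression for its threshold. In this paper we give both, close to the onset of oscillations.

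In particular, we will show that the phases can lock at a coupling far smaller than the gain mismatch, while the amplitudes stay independently chaotic. The mechanism is grazing, which is known from impact oscillators~\cite{grazing}. A slowly growing oscillation reaches the threshold, and one delay later it receives a kick that reduces its amplitude. The size of the kick depends sensitively on the depth of the contact, but its effect on the phase is only of second order. All estimates are made on the full delay equations.

The circuits are described by~\cite{source}
\begin{align}\label{model}
\dot x&=-x+b_1f[x(t-\tau_1)],\notag\\
\dot y&=-y+b_2f[y(t-\tau_2)]+\varepsilon(x-y),
\end{align}
where $f(x)=Af^*(x)-Bx$ and $f^*(x)$ is $x$ clipped to $[-x^*,x^*]$. Reference~\cite{source} has $\tau_1=\tau_2$, and we also allow a small difference. We fix $B>0$ and $H=Ax^*>0$. The value $A=\infty$ denotes the comparator limit $f=H\operatorname{sgn}x-Bx$, with $\operatorname{sgn}0=1$. In all cases the method of steps gives a unique solution for each continuous history.

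For a delay $\tau>0$, define $\omega$, $\alpha$, $\beta_*$ and $T$ by
\begin{equation}\label{hopf}
\omega\tau+\alpha=\pi,\quad 1+i\omega=\beta_*e^{i\alpha},\quad T=2\pi/\omega,
\end{equation}
with $0<\alpha<\pi/2$. Thus $T/4<\tau<T/2$. We put $\tau_1=\tau$ and $\beta_i=b_iB=\beta_*(\tau_i)+\mu_i$, and assume
\begin{gather}
0<\mu\le\mu_0,\quad \mu\le\mu_{1,2}\le2\mu,\quad|\tau_2-\tau_1|\le\mu,\notag\\
A_0\mu^{-1/2}\le A\le\infty,\quad 0\le\varepsilon\le\varepsilon_0\mu.\label{range}
\end{gather}
The amplitude fluctuations will have the size
\begin{equation}
\rho=\min\{A\mu^{3/2},\mu^{1/2}\}.
\end{equation}
We take $\mu_0\le A_0^{-2}$, so that $\rho/\mu\ge A_0$ is large. Below, $c$ and $C$ are positive constants that depend only on $\tau$ and $B$ and may change from line to line. We write $a\asymp b$ for $cb\le a\le Cb$. The symbol $o(1)$ denotes a quantity that vanishes with $\mu$, uniformly in time, in $A$ and in the solution.

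Let $\bar x_i=b_iH/(1+\beta_i)$ be the positive equilibria and $d_i=\bar x_i-x^*$. Set $x=\bar x_1-d_1w_1$ and $y=\bar x_2-d_2w_2$, which puts the threshold at $w=1$. Dropping the index, each circuit obeys
\begin{align}\label{w}
\dot w&=-w-\beta w(t-\tau)+g(t),\notag\\
g(t)&=N[w(t-\tau)]+F(t).
\end{align}
Here $N(w)=0$ for $w\le1$, and $N(w)=\min\{bA(w-1),M\}$ for $w>1$, with $M=2bH/d\asymp1$. The drive has $F=0$, and the response has
\begin{equation}\label{F}
F=\varepsilon\,[(d_1/d_2)(w_1-1)-(w_2-1)],
\end{equation}
where $d_1/d_2=1+O(\mu)$. When we treat one circuit, the quantities in Eq.~(\ref{hopf}) refer to its own delay.

At $\beta=\beta_*$ the equation $\lambda+1+\beta e^{-\lambda\tau}=0$ has the simple roots $\pm i\omega$, and all its other roots have negative real parts~\cite{hayes}. Let $\lambda$ be the root near $i\omega$ and $D=1+\tau(1+\lambda)$. We define the amplitude $R$ and the phase $\phi$ by $Z=Re^{i\phi}$, where
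\begin{equation}
Z(t)=\frac2D\Big[w(t)-\beta\int_{-\tau}^0e^{-\lambda(s+\tau)}w(t+s)\,ds\Big].
\end{equation}
Write $w(t+s)=\re[Z(t)e^{\lambda s}]+q_t(s)$ for $-\tau\le s\le0$. The spectral decomposition of linear delay equations~\cite{hale} gives
\begin{align}
\dot Z&=\lambda Z+2g/D,\label{Z}\\
\|q_t\|&\le Ce^{-\kappa(t-t')}\|q_{t'}\|+C\!\int_{t'}^te^{-\kappa(t-u)}|g(u)|\,du\label{q}
\end{align}
in the maximum norm, with $\kappa>0$ independent of $\mu$.

We consider all initial histories in the open set $\mathcal U$ given by $1/4<R<3/4$ and $\|q\|<q_*$, where $q_*$ is a small constant. The initial phases are arbitrary. In its $n$th turn, $w$ has a crest of height $1+r_n$. We call the turn a \emph{contact} if $r_n\ge0$, and we call the number of turns from one contact to the next a \emph{gap}. Finally, let
\begin{gather}
\Delta=\omega(\tau_2)-\omega(\tau_1),\qquad\gamma=\frac{\beta_*}{1+\tau\beta_*^2},\notag\\
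\Lambda=\gamma\varepsilon-|\Delta+\gamma\varepsilon\sin\alpha|.
\end{gather}

\emph{Theorem.} For every $\tau>0$ and $B>0$ there are positive constants $\mu_0,A_0,\varepsilon_0,q_*,c_0,C_0$ such that, under conditions (\ref{range}), the following hold for solutions of Eq.~(\ref{model}) with both histories in $\mathcal U$.

(i) If $\Lambda\ge C_0\mu\rho$, then $\phi_2-\phi_1$ is bounded for every solution. If $\Lambda\le-C_0\mu\rho$, its modulus grows linearly for every solution.

(ii) Let $\tau_1=\tau_2$. If $\varepsilon\ge C_0\mu\rho$, every solution is phase locked, and sampling either circuit at the highest maximum of each turn of the other gives, after a transient, a set of diameter $O(\mu\rho/\varepsilon)$. If $\varepsilon\le c_0\mu\rho$, there is a solution whose phases drift apart linearly and whose sets spread around the whole oscillation.

(iii) There is an integer $P\asymp\rho/\mu$ such that every sequence in $\{P,\dots,2P\}$ is the gap sequence of a drive solution. For \emph{each} drive solution, every such sequence is also the gap sequence of a response solution. In particular, there is no generalized synchronization.

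(iv) On the solutions constructed in (iii), the largest Lyapunov exponent of the drive and the largest conditional exponent of the response are at least $c(\mu/\rho)\ln(\rho/\mu)$. For $A=\infty$ this holds for almost every pair of histories, in the sense of prevalence~\cite{prev}.

Up to $O(\mu\rho)$, the locking region in (i) is the tongue
\begin{equation}\label{tongue}
-\frac{\beta_*+\omega}{1+\tau\beta_*^2}\,\varepsilon<\Delta<\frac{\beta_*-\omega}{1+\tau\beta_*^2}\,\varepsilon .
\end{equation}
By (ii), the coupling needed to lock all solutions at equal delays is
\begin{equation}\label{law}
\varepsilon_c\asymp\min\{A\mu^{5/2},\mu^{3/2}\}.
\end{equation}
This is much smaller than the permitted mismatch, $|b_1-b_2|\le\mu/B$.

We begin the proof with the linear part of Eq.~(\ref{w}). Put $\Gamma=d\lambda/d\beta=-e^{-\lambda\tau}/D$. At $\beta=\beta_*$,
\begin{equation}\label{Gamma}
\Gamma=\frac{e^{i\alpha}}D=\frac{1+\tau\beta_*^2+i\omega}{\beta_*|D|^2}.
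\end{equation}
Hence $\re\Gamma$ and $\im\Gamma$ are positive, $\lambda=i\omega+\Gamma\mu_i+O(\mu^2)$, and $\re\lambda\asymp\mu$. Let $X_0$ be the fundamental solution at $\beta=\beta_*$, with $X_0(t)=0$ for $t<0$ and $X_0(0)=1$. We claim that, for every delay,
\begin{equation}\label{sign0}
X_0(jT-\tau)<0,\qquad j=1,2,\dots
\end{equation}
In words, the kick caused by one crest lowers all later crests.

The proof uses zero counting for negative feedback~\cite{mps}. The function $S(t)=\sin\omega(t+\tau)$ solves the same linear equation and is positive on $(-\tau,0]$. For real $k$, the difference $Y=X_0-kS$ satisfies $d(e^tY)/dt=-\beta_*e^tY(t-\tau)$. If $k=0$, or if $k>0$ and $Y(0)\ge0$, this gives $Y>0$ on $(0,\tau]$. In the other cases $Y$ has one strict sign on $(-\tau,0]$. Whenever $Y$ has one strict sign on $(t'-\tau,t']$ and $z$ is its next zero, it has that sign on $[z-\tau,z)$. The zero is then simple, and $Y$ has the opposite sign on $(z,z+\tau]$. By induction, all positive zeros of $Y$ are simple sign changes.

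The positive zeros of $S$ are $z_n=nT/2-\tau$. If $X_0(z_n)=0$, a suitable $k$ would give $Y$ a double zero. If $X_0$ had the same sign at $z_n$ and $z_{n+1}$, then $X_0/S$ would have an extreme value $k$ between them, and $Y$ would vanish there without changing sign. So the signs of $X_0(z_n)$ alternate. Since $0<z_1<\tau$, we have $X_0(z_1)>0$, and Eq.~(\ref{sign0}) follows.

The difference $X_0(t)-\re(2e^{i\omega t}/D)$ decays exponentially, so $X_0(jT-\tau)\to-2\re\Gamma<0$. Moreover, $X_0$ is bounded and Lipschitz for $t>0$. By Gronwall's inequality, changing the two coefficients of the linear equation by $O(\mu)$ changes its fundamental solution $X$ by $o(1)$ over times $O(\mu^{-1/2})$. On such times there are therefore constants $X_*,h>0$, uniform for delays near $\tau$, with
\begin{equation}\label{sign}
|X|\le X_*,\qquad X\big(jT-\tau+o(1)\big)\le-h\quad(j\ge1).
\end{equation}

Next, we show that the amplitude of a single circuit is trapped near the threshold. We allow any forcing with $|F|+|\dot F|\le\eta\mu$, where $\eta$ is a small constant chosen before $A_0$ and $\mu_0$. During an initial time $O(\mu^{-1/2})$, Eqs.~(\ref{Z}) and (\ref{q}) give $|w|\le3/4+Cq_*+o(1)<1$. In this time $R$ changes by $o(1)$ and $\|q_t\|$ falls to $O(\eta\mu)$. Take $\phi(0)\in(-\pi,\pi]$. For $n\ge n_0=\lceil\mu^{-1/2}\rceil$, let turn $n$ start at the time $t_n$ at which $\phi=2\pi n-\pi/2$. There is no contact before turn $2n_0$. Define
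\begin{gather}
a_n=R(t_n)\max_{0\le s\le T/2}\im e^{\lambda s}-1,\notag\\
m_n=\int_{t_n}^{t_{n+1}}N(w)\,dt,\qquad Q_{n+1}=\vartheta Q_n+m_n,
\end{gather}
with $Q_{n_0}=0$ and $\vartheta=e^{-\kappa T/2}$. Here $a_n$ is the excess amplitude, $m_n$ is the size of the kick, and $Q_n$ is the memory of earlier kicks.

We argue by induction on $n$. Assume that
\begin{equation}\label{ind}
1/8\le R(t_j)\le1+\mu^{1/3},\qquad Q_j\le\mu^{1/3}
\end{equation}
for $j\le n$, and that the earlier turns have the form described next. From $t_n$ until the next kick, Eq.~(\ref{q}) gives $\|q_t\|\le C(Q_n+\eta\mu)$, so that $w(t_n+s)=R(t_n)\sin\omega s+O(\mu^{1/3})$. Thus $w$ can exceed $1$ only within $O(\mu^{1/6})$ of $s=T/4$, and $m_n=o(1)$ because $N\le M$. The kick arrives at $s=T/4+\tau+o(1)$, between $T/2$ and $3T/4$, and changes $w$ and $Z$ by $o(1)$. Hence the turn lasts $T+o(1)$, and $w(t_n+s)=R(t_n)\sin\omega s+o(1)$ throughout it.

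Near the crest of a contact, $w(t-\tau)$ and $w(t-2\tau)$ are close to $-\cos\alpha$ and $\cos2\alpha$. Both values lie below the threshold. Differentiating Eq.~(\ref{w}) therefore gives $\ddot w=-\omega^2+o(1)$ there. It follows that $w\ge1$ on a single interval $J$ of length $\asymp r_n^{1/2}$, that $|\dot w|\le Cr_n^{1/2}$ on $J$, and that $w\ge1+r_n/2$ on a fixed fraction of $J$. Consequently, for $r_n\ge0$,
\begin{equation}\label{mass}
m_n\asymp\min\{Ar_n^{3/2},r_n^{1/2}\}.
\end{equation}
For large $A_0$ this implies $r_n\le\mu+m_n$ in every turn. We also have
\begin{gather}
|r_n-a_n|\le C(Q_n+\eta\mu),\label{ra}\\
c\mu-Cm_n\le a_{n+1}-a_n\le C\mu-cm_n.\label{da}
\end{gather}
The first bound holds because the crest precedes the kick. The second follows from $\dot R=R\re\lambda+g\re(2e^{-i\phi}/D)$, since the last factor is $-2\re\Gamma+o(1)$ during a kick.

Let $V_n=a_n+c_1Q_n$, with $c_1$ a small positive constant. Equation~(\ref{da}) gives $V_{n+1}\le V_n+C\mu-c(m_n+Q_n)$. Equation~(\ref{ra}) and $r_n\le\mu+m_n$ give $V_n\le C(\mu+m_n+Q_n)$. Together they yield $V_{n+1}\le(1-c)V_n+C\mu$. Since $V_{n_0}<0$, we obtain $V_j\le C\mu$ for all $j\le n+1$.

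Now express crest $n$ by variation of constants from the time $t_{n-L}$, where $L$ is a fixed integer. By Eq.~(\ref{sign}), each intervening kick lowers the crest, so
\[
r_n\le a_{n-L}+C\vartheta^LQ_{n-L}+CL\mu-h\sum_{j=n-L}^{n-1}m_j .
\]
Insert $a_{n-L}\le C\mu-c_1Q_{n-L}$, and choose $L$ with $C\vartheta^L\le c_1/2$. Since $Q_n$ is at most $Q_{n-L}$ plus the sum above, we find
\begin{equation}\label{key}
r_n+cQ_n\le C\mu .
\end{equation}
For $n<n_0+L$ this is trivial.

At a contact, therefore, $r_n$, $Q_n$ and $|a_n|$ are all $O(\mu)$, and $m_n\le C\rho$ by Eq.~(\ref{mass}). It follows that $Q_{n+1}\le C\rho$. Since $a_n$ decreases only at contacts, we also have $\min\{a_{n_0},-C\rho\}\le a_{n+1}\le C\mu$. This restores Eq.~(\ref{ind}) and closes the induction.

In a turn without a contact, $a_n$ grows by at least $c\mu$. Contacts thus begin within a time $O(1/\mu)$ and recur forever. Summing Eq.~(\ref{da}) over the gap $p$ that follows a kick of size $m$ gives
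\begin{equation}\label{gap}
cm\le\mu p\le C(m+\mu)\le C\rho .
\end{equation}
After the first contact, $R=1+O(\rho)$ and
\begin{equation}\label{ellipse}
\big(w(t),w(t-\tau)\big)=\big(\cos\phi,\cos(\phi-\omega\tau)\big)+O(\rho).
\end{equation}
So $\phi$ agrees, up to a bounded amount, with the rotation angle in the delay plane used in Ref.~\cite{source}. These results apply to both circuits. Indeed, as long as $|w_{1,2}|\le2$, Eq.~(\ref{F}) gives $|F|+|\dot F|\le C\varepsilon\le\eta\mu$ for small $\varepsilon_0$, and the estimates above then keep $|w_{1,2}|\le1+o(1)$.

We now turn to the phase difference. Let $\chi=\im\Gamma/\re\Gamma$. As for a Stuart--Landau oscillator~\cite{kuramoto}, we use the corrected phase
\[
\Theta=\phi-\chi\ln R=\im[(1-i\chi)\ln Z],
\]
which equals $\phi+O(\rho)$ after the first contact. Since $(1-i\chi)\Gamma$ is real, Eq.~(\ref{Z}) gives
\begin{equation}\label{Theta}
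\dot\Theta=\omega+O(\mu^2)-\frac{2|\Gamma|^2}{\re\Gamma}\,g\,\im\frac{e^{\lambda\tau}}Z .
\end{equation}

Consider a contact interval $J$. For $u\in J$, let $m(u)$ be the integral of $N(w)$ from the start of $J$ to $u$. On $J$ both $R$ and $w$ equal $1+O(\mu)$, and $\|q_u\|=O(\mu)$. Hence $\re Z=1+O(\mu)$, and Eq.~(\ref{w}) gives $\dot w=-\omega\im Z+O(\mu)$. Integrating Eq.~(\ref{Z}) from $u$ to $u+\tau$, and using $m|J|=O(\mu)$, we get
\[
e^{-\lambda\tau}Z(u+\tau)=1-i\dot w(u)/\omega-2\Gamma m(u)+O(\mu).
\]
The two middle terms are $O(\mu^{1/2})$, and so
\[
\im\frac{e^{\lambda\tau}}{Z(u+\tau)}=\frac{\dot w(u)}\omega+2m(u)\im\Gamma+O(\mu).
\]
Multiply by $N[w(u)]$ and integrate over $J$. The first term contributes nothing, because $w=1$ at both ends of $J$ and hence $\int_JN(w)\dot w\,du=0$. A kick of size $m$ therefore shifts $\Theta$ by
\begin{equation}\label{shift}
-2\chi|\Gamma|^2m^2+O(\mu m).
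\end{equation}
Any part of a kick shifts it by $O(\mu^{1/2}m)=O(\mu)$. By Eq.~(\ref{gap}), the kicks in a time interval of length $t$ have total size $O(\mu t+\rho)$. Their total effect on $\Theta$ is thus $O(\mu\rho t+\mu)$.

Once both circuits have made contact, $F=\varepsilon(\cos\Theta_1-\cos\Theta_2)+O(\varepsilon\rho)$. Equation~(\ref{Gamma}) shows that $|\Gamma|^2/\re\Gamma=\gamma+O(\mu)$, and $e^{i\omega\tau}=-e^{-i\alpha}$. The coupling term in Eq.~(\ref{Theta}) is then
\[
-2\gamma\varepsilon(\cos\Theta_1-\cos\Theta_2)\sin(\Theta_2+\alpha)+O(\varepsilon\rho).
\]
With $\psi=\Theta_2-\Theta_1$, the product equals $-\gamma\varepsilon[\sin(\psi+\alpha)-\sin\alpha]$ plus two sines with arguments $\Theta_1+\Theta_2+\alpha$ and $2\Theta_2+\alpha$. On any interval of length $T$ we have $\Theta_i=\omega t+\text{const}+O(\mu)$, so these two terms integrate to $O(\varepsilon\mu)$. Over a shorter interval they give $O(\varepsilon)$. We arrive at
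\begin{gather}
\Big|\psi(t)-\psi(t')-\int_{t'}^tG(\psi)\,du\Big|\le C_1[\mu\rho\,(t-t')+\mu],\notag\\
G(\psi)=\Delta-\gamma\varepsilon[\sin(\psi+\alpha)-\sin\alpha],\label{adler}
\end{gather}
with a constant $C_1$, for all $t>t'$ after the transient.

Equation~(\ref{adler}) forbids $\psi$ to cross upward an interval of length $2C_1\mu$ on which $G\le-2C_1\mu\rho$. The same holds with the signs reversed. On such a short interval $G$ varies only by $O(\mu^2)$. If $\Lambda\ge C_0\mu\rho$, then $\min G\le-\Lambda$ and $\max G\ge\Lambda$. For large $C_0$ every period of $G$ thus contains barriers of both kinds, and $\psi$ is bounded. If $\Lambda\le-C_0\mu\rho$, then $|G|\ge|\Lambda|$ everywhere, and $\psi$ drifts linearly. This proves (i).

The localized sets follow from the same inequality. For $\Delta=0$ we have $\Lambda=\gamma\varepsilon(1-\sin\alpha)$, and $G$ has simple zeros at $0$ and $\pi-2\alpha$ modulo $2\pi$. Outside neighborhoods of these zeros of radius $\zeta=C\mu\rho/\varepsilon$, we have $|G|\ge2C_1\mu\rho$. Here $\zeta\ge2C_1\mu$, and $\zeta$ is small when $\varepsilon\ge C_0\mu\rho$. If $\psi$ is ever farther than $2\zeta$ from the repelling zeros, it cannot return to within $\zeta$ of them. It must then come within $\zeta$ of an attracting zero, and it stays within $2\zeta$ of that zero afterwards. In every case, $\phi_2-\phi_1$ ends within $O(\mu\rho/\varepsilon)$ of a constant.

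At the highest maximum of $x$ in a turn, $w_1$ is minimal and no kick acts. Thus $\dot w_1=0$ gives $\phi_1=\pi+O(\rho)$ modulo $2\pi$. By Eq.~(\ref{ellipse}), the sampled points of the response lie within $O(\mu\rho/\varepsilon)$ of one point. The same argument applies with the circuits exchanged. This proves the first half of (ii).

Next, we construct the chaotic solutions. The construction applies to the drive, and equally to the response under any fixed drive solution. By Eqs.~(\ref{ra}) and (\ref{da}), for small $\eta$ there is a level $r_+\asymp\mu$ such that
\begin{equation}\label{step}
r_n=0,\ \ Q_n\le\eta\mu\quad\Longrightarrow\quad r_{n+1}\ge2r_+ .
\end{equation}
Fix an integer $\ell\ge2$. By Eqs.~(\ref{mass}) and (\ref{gap}), there is $P\asymp\rho/\mu$ such that a contact of depth $r_+$ is followed by a gap longer than $\ell P$. A contact of depth $r_-=\delta r_+$ has $m\le C\delta^{1/2}\rho$. For a small constant $\delta$ and large $A_0$, it is followed by a gap shorter than $P$. Every depth in $[r_-,r_+]$ gives a gap $p\ge c\rho/\mu$. At the next contact we then have $Q\le C\rho\vartheta^{p-1}\le\eta\mu$ for large $A_0$, so Eq.~(\ref{step}) is available.

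Consider the histories $w(s)=v\re e^{\lambda s}$ with $1/3\le v\le2/3$. Each $r_n$ is continuous in $v$. For $A=\infty$ this follows by dominated convergence, since $w=1$ only at isolated times. Call a closed interval of $v$ \emph{admissible} for turn $n$ if the contacts up to turn $n$ occur in the same turns throughout it, and $r_n$ maps it onto $[r_-,r_+]$, end points to end points. We claim that, for any $p\in\{P,\dots,\ell P\}$, it contains an interval that is admissible for turn $n+p$ and has no contact in between.

Start at the end where $r_n=r_+$. There $r_{n+j}<0$ for $1\le j\le p$. At the other end, $r_{n+j}\ge0$ for some $j<p$. Move towards that end until $\max_{1\le j<p}r_{n+j}$ first vanishes. At this point Eq.~(\ref{step}) forces the first vanishing term to be $r_{n+p-1}$, and it gives $r_{n+p}\ge2r_+$. On the way, $r_{n+p}$ has swept across $[r_-,r_+]$ without any intermediate contact. This proves the claim.

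Before the first contact, $d\ln R/dt=[1+O(\eta)]\re\lambda$. The first contact thus comes at least $c/\mu$ turns later for $v=1/3$ than for $v=2/3$. The same sweeping argument, with $Q=0$, gives a first admissible interval. Nested intervals now realize every gap sequence in $\{P,\dots,\ell P\}$, with all depths in $[r_-,r_+]$.

If two such responses to one drive converged to each other, they would eventually have the same contacts, because all depths are at least $r_->0$. Gap sequences with different tails therefore give uncountably many responses, no two of which converge. Generalized synchronization~\cite{aux} fails, and (iii) is proved.

These solutions also show that the threshold (\ref{law}) is sharp. As in Ref.~\cite{upo}, we compare orbits with different mean frequencies. Let $\tau_1=\tau_2$. For a large constant gap $p$, Eq.~(\ref{gap}) gives $m\asymp\mu p$. By Eq.~(\ref{shift}), the kicks lower the mean frequency by an amount $\asymp\mu^2p$, with constants independent of $\ell$. Give the drive the constant gap $\ell P$ and the response the constant gap $P$. Equation~(\ref{Theta}) then yields
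\[
\liminf_{t\to\infty}\frac{\psi(t)}t\ge(c\ell-C)\mu^2P-C\varepsilon .
\]
Fix $\ell$ with $c\ell-C\ge1$. Since $\mu^2P\asymp\mu\rho$, the right side is positive for $\varepsilon\le c_0\mu\rho$. As $\psi$ changes by only $O(\mu)$ per turn, the sampled points keep coming within $O(\rho)$ of every point of the ellipse (\ref{ellipse}). This completes (ii).

Finally, we estimate the Lyapunov exponents. A variation $\xi$ of the response at fixed drive obeys
\begin{equation}\label{var}
\dot\xi=-(1+\varepsilon)\xi+\{N'[w(t-\tau)]-\beta\}\,\xi(t-\tau).
\end{equation}
A variation of the drive obeys the same equation with $\varepsilon=0$. For $A=\infty$, the factor $N'(w)$ consists of point masses $M/|\dot w|$ at the crossing times. The gain of a contact of depth $r>0$ satisfies
\[
\sigma=\int_JN'(w)\,du\ge\frac{2N(1+r)}{\max_J|\dot w|}\ge c\min\{Ar^{1/2},r^{-1/2}\}.
\]
Thus $\sigma\ge c\rho/\mu$ when $r\in[r_-,r_+]$. For $A=\infty$, Eq.~(\ref{key}) gives the same bound for \emph{every} $r>0$.

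Let $u_k$ be the start of the $k$th contact interval $J_k$. Put $\xi_k=\xi(u_k)$, and let $W_k$ be the supremum of $|\xi|$ on $[u_k-\tau,u_k]$. Suppose that
\begin{equation}\label{cone}
|\xi_k|\ge hW_k/(4X_*)>0 .
\end{equation}
No kick acts during $J_k$, so $\xi=\xi_k[1+o(1)]$ there. Up to the time $u_{k+1}$,
\[
\xi(t)=O(W_k)+\int_{J_k}X(t-\tau-u)N'[w(u)]\,\xi(u)\,du .
\]
The gap $p$ is $O(\rho/\mu)$, the kick changes $\phi$ by $O(\rho)$, and $\dot\phi=\omega+O(\mu)$ at all other times. Hence $u_{k+1}-u=pT+o(1)$ for $u\in J_k$, and Eq.~(\ref{sign}) applies. Since the gain $\sigma_k$ is large,
\begin{equation}\label{grow}
|\xi_{k+1}|\ge\tfrac12h\sigma_k|\xi_k|,\qquad W_{k+1}\le2X_*\sigma_k|\xi_k| .
\end{equation}
So Eq.~(\ref{cone}) holds again at the next contact. It holds at the first contact for the variation that starts as $\re e^{\lambda'(t-u_1)}$, where $\lambda'$ is the characteristic root near $i\omega$ of Eq.~(\ref{var}) with $N'=0$. This variation grows by a factor of at least $c\rho/\mu$ in each gap, and each gap lasts $O(\rho/\mu)$. This gives the bound in (iv).

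For $A=\infty$ it remains to show that contacts with $r=0$ are exceptional. Restrict the history to any translate of the plane spanned by $\re e^{\lambda's}$ and $\im e^{\lambda's}$. Suppose that the first contact with $r=0$ occurs at $u_k$. All earlier crossings are transversal, so the height of this crest is differentiable with respect to the history. Its derivative along the variation just constructed is $\xi_k$, which is nonzero by Eq.~(\ref{cone}). Now consider the set of histories whose first such contact falls in a given time interval of length $T/2$. Near each of its points it lies in a level set of a function with nonzero derivative at that point, so it has Lebesgue density zero there. It is therefore a null set, and countably many such sets cover all exceptions. Fubini's theorem, applied to drive and response, gives prevalence and completes the proof.

To summarize, we have proved that coupled threshold circuits exhibit CPS at every delay. The locking region is given by Eq.~(\ref{tongue}), the critical coupling has the exact order (\ref{law}), and the localized sets have diameter $O(\varepsilon_c/\varepsilon)$. Since the variational equation of the pair is triangular, the locked solutions in (iv) have at least two positive Lyapunov exponents. The stabilization of the response seen in Ref.~\cite{source} is thus not a necessary feature of CPS in these circuits. The theorem does not cover the component values of that experiment, which lie far from the onset of oscillations, or its non-phase-coherent hyperchaotic attractors. For finite $A$ it also does not exclude stable periodic orbits beside the chaotic solutions, although the locking statements hold for all histories in $\mathcal U$. The $3/2$ law could be tested by replacing the diode limiter with a comparator and lowering the loop gain towards $\beta_*$.

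\end{document}
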